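# Frobenius modules of quantum loop algebras as traces of a monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Mukhin described the Grothendieck ring of quantum affine $\mathfrak{gl}_\infty$ at a root of unity by periodic matrices, and its Frobenius subring by a determinant. We extend this description to every simple Lie algebra and every root of unity: the class of each simple Frobenius module is a character of one explicit monodromy matrix. This includes the case, left aside by Frenkel and Mukhin, where the lacing number divides the order of $\epsilon^2$. When that order exceeds the lacing number, we show that the complexified Grothendieck ring of the small quantum loop algebra is a normal complete intersection. We also solve a problem of Inoue and Yamazaki on Weyl group invariants.

## 1. Introduction

### 1.1. Previous results

Let $\epsilon$ be a root of unity and $l$ the order of $\epsilon^2$. The main theorem of [FM3] identifies the stable Grothendieck ring of $U^{\rm res}_\epsilon\widehat{\mathfrak{gl}}_\infty$ with the functions on the group of $l$-periodic unitriangular matrices. The Frobenius pullbacks of the fundamental modules become, up to sign, the coefficients of the determinant. Fixing the determinant gives the ring attached to the small quantum affine algebra.

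For a general simple Lie algebra $\mathfrak g$, with lacing number $r$, the best results I know are these.

* For generic $q$, the fundamental $q$-characters are the coordinates of a discrete Miura transformation. This is due to Francone and Leclerc [FL] in types $ADE$ and to Zeitlin [Z] in all types.
* For $\gcd(l,r)=1$, the $\epsilon$-characters of Frobenius pullbacks and the tensor product theorem are known [CP], [FM2, Theorems 5.4, 5.7]. The case $\gcd(l,r)>1$ is explicitly left aside in [FM2].
* Inoue [I] constructed a birational Weyl group action fixing the $\epsilon$-characters. Inoue and Yamazaki [IY] found the invariants of each simple reflection. They left it as an open problem to find generators of the invariant field of the whole group.

The later work on cluster structures at roots of unity [G, ALL] concerns type $A$.

### 1.2. Notation

Let $I$ be the set of nodes of $\mathfrak g$, $C$ its Cartan matrix and $h^\vee$ its dual Coxeter number. Put $r_i=1$ for short and $r_i=r$ for long simple roots. Let $\epsilon_i=\epsilon^{r_i}$, and let $l_i$ be the order of $\epsilon_i^2$.

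Let $\Delta$ be the following simply-laced diagram, with its automorphism $\sigma$ of order $r$.

| $\mathfrak g$ | $ADE$ | $B_n$ | $C_n$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|
| $\Delta$ | same | $A_{2n-1}$ | $D_{n+1}$ | $E_6$ | $D_4$ |

Then $\Delta/\sigma=I$, and $r_i$ vertices lie over $i$. If $a\in\Delta$ lies over $i$, we write $r_a=r_i$, $Y_{a,p}=Y_{i,p}$, and so on. Adjacency is written $a\sim b$.

Following [FO], choose $\xi_a\in\mathbb Z/2r_a$ such that $\xi_{\sigma a}=\xi_a+2$ and
$$\xi_a-\xi_b\equiv\min(r_a,r_b)\pmod{2\min(r_a,r_b)}\qquad(a\sim b).$$
Put $\Delta_p=\{a:p\equiv\xi_a\}$. Its vertices are pairwise non-adjacent, and $\sigma\Delta_p=\Delta_{p+2}$. The pairs $(a,p)$ with $a\in\Delta_p$ project bijectively onto a subset $\hat I\subset I\times\mathbb Z$, which consists of one parity class of $p$ for each $i$.

Let $U_\epsilon$ be the restricted quantum loop algebra of $\mathfrak g$. Modules are finite-dimensional and of type 1. Write $Y_{i,p}$ for the $\epsilon$-character variable with spectral parameter $\epsilon^p$, so that $Y_{i,p+2l}=Y_{i,p}$. Put $\mathcal Y=\mathbb Z[Y_{i,p}^{\pm1}]_{(i,p)\in\hat I}$. The usual root monomials are
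$$A_{a,p+r_a}=Y_{a,p}Y_{a,p+2r_a}\prod_{p<s<p+2r_a}\ \prod_{b\in\Delta_s,\ b\sim a}Y_{b,s}^{-1}\qquad(a\in\Delta_p).\tag{1}$$

Let $L(m)$ be the simple module with highest monomial $m$. The classes $[L(m)]$, for dominant $m\in\mathcal Y$, span a ring $K$. It is a polynomial ring in $l|I|$ variables $t_{i,p}$, the classes of the specializations of the generic fundamental modules.

Put $\theta=\sigma^{-l}$, and let $\mathcal O$ be the set of $\theta$-orbits in $\Delta$. For $o\in\mathcal O$ put
$$y_o=\prod_{0\le p<2l}\ \prod_{a\in o\cap\Delta_p}Y_{a,p}.$$
If $o$ lies over $i$, the factors of $y_o$ form one orbit of $p\mapsto p+2r_i$, of length $l_i$. We call it the *cycle* of $o$. The cycles partition the variables. A dominant monomial is *acyclic* if no $y_o$ divides it.

Let $G$ be the simply connected complex group of type $\Delta$, with a pinning $\varphi_a:SL_2\to G$ preserved by $\sigma$. Put
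$$\mathfrak g_l=\mathfrak g\quad\text{if }\gcd(l,r)=1,\qquad\qquad \mathfrak g_l=\operatorname{Lie}G\quad\text{if }r\mid l.$$
We identify the weights of $\mathfrak g_l$ with the $\theta$-invariant weights of $G$, by $\varpi_o=\sum_{a\in o}\varpi_a$ and $\alpha_o=\sum_{a\in o}\alpha_a$. For $\mu=\sum\mu_o\varpi_o$ write $y^\mu=\prod y_o^{\mu_o}$. The product of the monomials (1) along the cycle of $o$ is $y^{\alpha_o}$.

For dominant $\lambda$, let $V(\lambda)$ and $V_G(\lambda)$ be the simple modules of $\mathfrak g_l$ and of $G$. Let $\theta$ act on $V_G(\lambda)$ fixing the highest vector. We call $L(y^\lambda)$ a *Frobenius module*. For $\gcd(l,r)=1$ these are the simple Frobenius pullbacks lying in $K$.

Finally, define the *monodromy* $\mathcal M$ by
$$z_a(t)=\varphi_a\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad Z_p=\prod_{a\in\Delta_p}z_a(t_{a,p}),\qquad \mathcal M=\theta\,Z_{2l-1}\cdots Z_1Z_0 .$$
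It takes values in the coset $\theta G$ of $G\rtimes\langle\sigma\rangle$.

### 1.3. Results

**Theorem A.** *For every $\mathfrak g$, every $l\ge1$ and every dominant weight $\lambda$ of $\mathfrak g_l$,*
$$\chi_\epsilon(L(y^\lambda))=\sum_\mu\dim V(\lambda)_\mu\;y^\mu .$$
*If $r\mid l$ and $l>r>1$, then $L(m)\otimes L(y^\lambda)\cong L(my^\lambda)$ for every acyclic $m$.*

**Theorem B.** *For every $\mathfrak g$, every $l\ge 1$ and every dominant $\lambda$,*
$$[L(y^\lambda)]=\operatorname{tr}\bigl(\mathcal M\mid V_G(\lambda)\bigr)\qquad\text{in }K=\mathbb Z[t_{i,p}].$$

Put $T_o=\operatorname{tr}(\mathcal M\mid V_G(\varpi_o))$. Let $K^{\rm fin}$ be the image of $K$ in the Grothendieck ring of the small quantum loop algebra. As in [FM2, §3.3], one-dimensional sign modules are identified with $1$.

**Theorem C.** *Let $l>r$. Then*
$$K^{\rm fin}=K/\bigl(T_o-\dim V(\varpi_o):o\in\mathcal O\bigr).$$
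*The scheme $\mathcal X=\operatorname{Spec}(\mathbb C\otimes K^{\rm fin})$ is a reduced, irreducible, normal complete intersection of dimension $l|I|-|\mathcal O|$. Its points are the $t$ for which the semisimple part of $\mathcal M(t)$ is $G$-conjugate to $\theta$. When $r\mid l$, this means that $\mathcal M(t)$ is unipotent.*

*If $\gcd(l,rh^\vee)=1$, every singularity of $\mathcal X$ is smoothly equivalent to a singularity of the unipotent variety of $G^\theta$.*

**Theorem D.** *For every $\mathfrak g$ and $l$, the extension $\mathbb C(t_{i,p})\subset\mathbb C(Y_{i,p})$ given by $\chi_\epsilon$ is generated by the $y_o$. It is Galois, and its group is the Weyl group of $\mathfrak g_l$, acting on the $y^\mu$ in the usual way.*

*For $l=rm$ with $m>1$, the invariant field of Inoue's action of the Weyl group $W$ of $\mathfrak g$ is generated by the $t_{i,p}$ and the single element $\sum_{w\in W}y^{w\rho}$, where $\rho=\sum_o\varpi_o$. In types $ADE$ the $t_{i,p}$ suffice.*

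To my knowledge, the following are new: Theorem A for $\gcd(l,r)>1$, Theorem B outside type $A$, the geometric description and normality in Theorem C, and Theorem D beyond rank one. The coproduct of [FM3] belongs to the limit $A_\infty$, and no Hopf structure is claimed here for a fixed $\mathfrak g$.

**Type $A$.** For $\mathfrak g=\mathfrak{sl}_N$, formula (5) below shows that $\mathcal M$ has eigenvalues $\Lambda_s=y_s/y_{s-1}$, where $y_0=y_N=1$. The periodic matrix of [FM3] factors into $N$ bidiagonal matrices, with loop determinants $1+(-1)^{l-1}\Lambda_su^{-1}$. Its determinant is therefore $\det(1+(-1)^{l-1}u^{-1}\mathcal M)$. So Theorem B for exterior powers is the determinant formula of [FM3].

**Two new examples.** In rank two, put the long node at even $p$ and the short node at odd $p$, and drop the node index.

* For $B_2$ and $l=4$, multiplying $4\times4$ matrices gives
$$[L(Y_0Y_4)]=t_0t_4-t_1t_3-t_5t_7+t_2+t_6+1.$$
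The dimension is $25-16-16+5+5+1=4$.
* For $G_2$ and $l=3$, an $8$-dimensional module of $D_4$ gives $[L(Y_0)]=t_0-t_3$. The dimension is $15-7=8$.

## 2. Results used

We use the Drinfeld generators $x^\pm_{i,n},h_{i,n},k_i$ and the series $\phi_i^\pm$ of [FM2], with $q_i=q^{r_i}$.

**(F1)** [CP, Proposition 6.1], [FM2, Theorem 2.2]. The restricted integral form has a triangular decomposition $U^-U^0U^+$. The algebras $U^\pm$ are generated by the divided powers of the $x^\pm_{i,n}$. The commutative algebra $U^0$ is generated by elements acting as scalars on weight spaces and by the elements $H_{i,n}=nh_{i,n}/[n]_{q_i}$, $n\neq0$. These satisfy
$$[H_{i,n},x^\pm_{j,k}]=\pm c_{ij}(n)\,x^\pm_{j,k+n},\qquad c_{ij}(n)=[nC_{ij}]_{q_i}/[n]_{q_i}.$$

**(F2)** [FM2, Theorem 2.4, Proposition 2.5, Theorem 3.2]. Simple modules are classified by dominant monomials. The map $\chi_\epsilon$ is an injective ring homomorphism, compatible with specialization from generic $q$. It records the generalized eigenspaces $L_m$ of $U^0$. A variable at node $i$ with spectral parameter $\gamma$ contributes $\gamma^n$ to the eigenvalue of $H_{i,n}$.

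The monomial in the $t_{i,p}$ with highest term $m$ equals $[L(m)]$ plus classes of simple modules of lower highest weight. We call this *triangularity*.

**(F3)** [FM1, Corollaries 4.5, 5.7]. For generic $q$, the image of $\chi_q$ is $\bigcap_i\mathcal K_i$, where
$$\mathcal K_i=\mathbb Z\bigl[\,Y_{j,p}^{\pm1}\ (j\ne i),\ \ Y_{i,p}(1+A_{i,p+r_i}^{-1})\,\bigr].$$
Elements of the image are determined by their dominant terms. A fundamental $q$-character has only one dominant term.

**(F4)** [FM2, §2.4, Theorem 2.6, Proposition 2.7]. Let $l>r$. The small quantum loop algebra is the subalgebra generated by the $x^\pm_{i,n},h_{i,n},k_i^{\pm1}$. The modules $L(m)$ with $m$ acyclic restrict to simple modules over it, and these are pairwise non-isomorphic even up to sign twists. For $r>1$ we also use that it is generated by the affine Chevalley generators $E_i,F_i,k_i^{\pm1}$.

**(F5)** Jantzen's twining formula [J, KLP]. For $\theta$-invariant $\lambda$ and $\mu$,
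$$\operatorname{tr}(\theta\mid V_G(\lambda)_\mu)=\dim V(\lambda)_\mu.$$

**(F6)** [FO]. The vertices in any $rh^\vee$ consecutive sets $\Delta_p$ spell a reduced word for the longest element $w_0$ of the Weyl group of $G$.

For $r=1$, (F6) is the classical bipartite word. For $r>1$, two consecutive sets give a twisted Coxeter element whose $(rh^\vee/2)$-th power is $-1$, and the word has $|I|rh^\vee/2=\ell(w_0)$ letters.

## 3. Proof of Theorem A

We construct an action of $\mathfrak g_l$ on $L(y^\lambda)$. The idea that $l_i$-th divided powers generate a Lie algebra up to signs is Lusztig's [L]. We do not use his Frobenius homomorphism, so no restriction on $l$ is needed. When $r\mid l$, the operators at a long node split according to spectral parameters, and this produces the diagram $\Delta$.

### 3.1. A rank-one computation

Fix a node $j$ and a sign, and put $x_k=x^\pm_{j,k}$ and $d=l_j$. Call a product of divided powers of the $x_k$ *decomposable* if it has total degree $d$ and at least two factors of positive degree.

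**Lemma 1.** *In $U_\epsilon$, modulo the span of decomposable products,*
$$[H_{i,n},x_k^{(d)}]\equiv0\quad(d\nmid n),\qquad [H_{i,dn},x_k^{(d)}]\equiv\pm\,d\,c_{ij}(dn)\,(-1)^{(d-1)n}\,x^{(d)}_{k+n}.$$

*Proof.* We use the Feigin–Odesskii shuffle realization. Put $v=q_j^{\pm1}$. Let $\mathcal S$ be the $\mathbb C(q)$-algebra on generators $x_k$ with the Drinfeld relations
$$x_{n+1}x_m-v^2x_mx_{n+1}=v^2x_nx_{m+1}-x_{m+1}x_n .$$
Let $D_n$ be its derivation $x_k\mapsto x_{k+n}$. On the image of $\mathcal S$ in the quantum loop algebra, $\operatorname{ad}H_{i,n}$ is given by $\pm c_{ij}(n)D_n$.

The relations show that the monomials with decreasing indices span $\mathcal S$. The relations are respected by the map
$$x_{k_1}\cdots x_{k_d}\longmapsto\sum_{w\in S_d}w\Bigl(z_1^{k_1}\cdots z_d^{k_d}\prod_{a<b}\frac{z_a-v^{-2}z_b}{z_a-z_b}\Bigr).$$
Up to powers of $v$, it sends the ordered products of divided powers to the Hall–Littlewood polynomials
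$$P_\mu=\sum_{w\in S_d/S_\mu}w\Bigl(z^\mu\prod_{\mu_a>\mu_b}\frac{z_a-v^{-2}z_b}{z_a-z_b}\Bigr),\qquad\mu_1\ge\dots\ge\mu_d .$$
These form a $\mathbb C[q^{\pm1}]$-basis of the symmetric Laurent polynomials [Mac, III.2]. In particular the map is injective in degree $d$.

The element $x_k^{(d)}$ goes to $(z_1\cdots z_d)^k$, times a power of $v$ independent of $k$. The derivation $D_n$ becomes multiplication by $\sum_az_a^n$.

Expand $(\sum_az_a^n)(z_1\cdots z_d)^k$ in the $P_\mu$. Non-constant $\mu$ give decomposable products. By homogeneity, a constant $\mu$ occurs only if $d\mid n$.

To find its coefficient, specialize $q$ to $\epsilon$. Then $\zeta=v^{-2}$ has order $d$. Evaluate at $z=(1,\zeta,\dots,\zeta^{d-1})$. For non-constant $\mu$, every term of $P_\mu$ has a factor $z_a-\zeta z_b=0$, because the exponent must increase somewhere around the cycle. At this point $\sum_az_a^{dn}=d$ and $z_1\cdots z_d=(-1)^{d-1}$. This gives the stated coefficient. ∎

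### 3.2. The character formula

Let $L=L(y^\lambda)$, with highest vector $v$ of $\mathfrak g$-weight $\nu$. For $\beta=\sum\beta_i\alpha_i$, let $L[\beta]$ be the weight space of weight $\nu-\beta$. Call $\beta$ *good* if $l_i\mid\beta_i$ for all $i$, and *bad* otherwise.

Since $r_iC_{ij}=r_jC_{ji}$, we have $l_j\mid l_iC_{ji}$. So for good $\beta$, the $j$-th coordinate of $\nu-\beta$ is divisible by $l_j$.

**Step 1.** *We have $L[\beta]=0$ for bad $\beta$, and $H_{i,n}L=0$ whenever $l_i\nmid n$.*

We prove both statements for $L[\beta]$ by induction on the height of $\beta$. For $\beta=0$, the contributions to $H_{i,n}$ along each cycle sum to zero.

Let $\beta\neq0$. Over $\mathbb C$, all divided powers of $x=x^\pm_{j,k}$ are polynomials in $x$ and $x^{(l_j)}$. Hence $L[\beta]$ is spanned by vectors $(x^-_{j,k})^{(s)}w$, where $s\in\{1,l_j\}$ and $w$ has good degree of smaller height.

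Suppose that $\beta$ is bad. Then $s=1<l_j$. Among the generators $x^+_{i,n}$ and $(x^+_{i,n})^{(l_i)}$, only $x^+_{j,n}$ can take $x^-_{j,k}w$ to a good degree. By induction $x^+_{j,n}w=0$, so
$$x^+_{j,n}x^-_{j,k}w=\frac{\phi^+_{j,n+k}-\phi^-_{j,n+k}}{\epsilon_j-\epsilon_j^{-1}}\,w .$$
Every $h_{j,m}=[m]_{\epsilon_j}H_{j,m}/m$ kills $w$: by induction if $l_j\nmid m$, and because $[m]_{\epsilon_j}=0$ otherwise. Also $k_jw=k_j^{-1}w$. So the right side vanishes. Thus $x^-_{j,k}w$ is a singular vector below the highest weight, and it is zero because $L$ is simple.

Suppose that $\beta$ is good. Then $s=l_j$. For $l_i\nmid n$ we must show that $[H_{i,n},(x^-_{j,k})^{(l_j)}]w=0$. Decomposable products kill $w$, since they pass through a bad degree of smaller height. So Lemma 1 settles the case $l_j\nmid n$. If $l_j\mid n$, then $\epsilon_i^{2nC_{ij}}=\epsilon_j^{2nC_{ji}}=1$ while $\epsilon_i^{2n}\ne1$. Hence $c_{ij}(n)=0$, and the induction is complete.

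Now let $\prod Y_{i,p}^{u_{i,p}}$ be a monomial of $L$. Then $\sum_pu_{i,p}\epsilon^{pn}=0$ for $l_i\nmid n$. By Fourier inversion, $u_{i,p}$ is constant on cycles. Hence
$$L=\bigoplus_\mu L_{y^\mu}.$$

**Step 2.** *Each node gives an action of $\mathfrak{sl}_2\otimes\mathbb C[z^{\pm1}]$ on $L$.*

Write $d=l_j$. Define linear maps $e_j,f_j:\mathbb C[z^{\pm1}]\to\operatorname{End}L$ by
$$e_j(z^k)=(-1)^{(d-1)k}(x^+_{j,k})^{(d)},\qquad f_j(z^k)=(-1)^{(d-1)k}(x^-_{j,k})^{(d)}.$$
By Lemma 1 and Step 1, they commute with $H_{i,n}$ for $d\nmid n$, and
$$[H_{i,dn},e_j(\psi)]=d\,c_{ij}(dn)\,e_j(z^n\psi),\qquad [H_{i,dn},f_j(\psi)]=-d\,c_{ij}(dn)\,f_j(z^n\psi).\tag{2}$$
Note that $c_{jj}(dn)=\pm2$. For $i\ne j$, the operators $e_i(\psi)$ and $f_j(\psi')$ commute.

Let $\mathcal A\subset\operatorname{End}L$ be the commutative algebra generated by the $H_{i,n}$ and the projections onto weight spaces. By the Drinfeld relations and (F1), the commutator of $(x^+_{j,k})^{(d)}$ and $(x^-_{j,m})^{(d)}$ lies in
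$$\sum_{0\le s<d}U^-_{-s\alpha_j}\,U^0\,U^+_{s\alpha_j}.$$
The terms with $s>0$ kill $L$ by Step 1. Hence $[e_j(\psi),f_j(\psi')]\in\mathcal A$. Applying $\operatorname{ad}H_{j,dn}$ and using (2), we see that this commutator depends only on the product $\psi\psi'$. Call it $h_j(\psi\psi')$.

Next we remove some signs. On a weight space with $j$-th coordinate $ds$, the operator $h_j(1)$ is the Gaussian binomial coefficient
$$\begin{bmatrix}ds\\ d\end{bmatrix}_{\epsilon_j}=s\,\epsilon_j^{d^2(s-1)}.$$
Let $\kappa_j$ act on this space by the sign $\epsilon_j^{d^2(s-1)}$. It commutes with $e_i$ and $f_i$ up to the sign $\epsilon^{l_il_jr_jC_{ji}}$. This sign is symmetric in $i,j$, and is $1$ unless $i$ and $j$ are adjacent.

Colour the Dynkin diagram with two colours. For $j$ of the first colour replace $e_j$ by $\kappa_je_j$. For $j$ of the second colour replace $f_j$ by $\kappa_jf_j$. All the relations above persist, and now $h_j(1)$ acts by $s$. In particular $[h_j(1),e_j(\psi)]=2e_j(\psi)$.

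Regard $(\psi,\psi')\mapsto[e_j(\psi),e_j(\psi')]$ as a linear map on $\mathbb C[z_1^{\pm1},z_2^{\pm1}]$. By (2), its kernel is stable under multiplication by all $z_1^n+z_2^n$, hence by all symmetric Laurent polynomials. The kernel contains $1$. It also contains $z_1$, because $x^+_{j,1}x^+_{j,0}=q_j^2x^+_{j,0}x^+_{j,1}$ and $\epsilon_j^{2d^2}=1$. These two elements generate the whole module, so the $e_j(\psi)$ commute.

The Jacobi identity now gives
$$[h_j(\psi),e_j(1)]=[[e_j(\psi),f_j(1)],e_j(1)]=2e_j(\psi).$$
Applying $\operatorname{ad}H_{j,dn}$ gives $[h_j(\psi),e_j(\psi')]=2e_j(\psi\psi')$. The same argument applies to $f_j$. This proves Step 2.

The kernel of this action is $\mathfrak{sl}_2\otimes\mathfrak a_j$, for an ideal $\mathfrak a_j$ of finite codimension. Let $\mathfrak r_j$ be its radical.

**Step 3.** *We have $\mathfrak a_j=\mathfrak r_j$, and $\mathcal A$ acts by scalars on each $L_{y^\mu}$.*

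The module $L$ is spanned by words in the $f_j(\psi)$ applied to $v$. Let $L'$ be spanned by those words which contain a factor $f_j(\psi)$ with $\psi\in\mathfrak r_j$, for some $j$. By (2), $L'$ is stable under $\mathcal A$. It is also stable under all $f_j(\psi)$.

Let $J$ be the nilpotent part of some $H_{i,n}$. Then $\operatorname{ad}J$ is the nilpotent part of $\operatorname{ad}H_{i,n}$, so (2) gives $[J,f_j(\psi)]\in f_j(\mathfrak r_j)$. Since $Jv=0$, we get $JL\subset L'$. Such elements $J$ generate the nilradical of $\mathcal A$. Hence the nilradical maps $L$ into $L'$.

A solvable ideal of a perfect Lie algebra acts nilpotently on every finite-dimensional module. So $h_j(\mathfrak r_j)$ lies in the nilradical of $\mathcal A$, and $h_j(\mathfrak r_j)L\subset L'$.

Apply $e_j(\psi')$ to a word spanning $L'$. We get a sum of words in which one factor $f_j(\psi)$ is replaced by $h_j(\psi\psi')$. Each of them still has a factor in some $f_i(\mathfrak r_i)$ or in $h_j(\mathfrak r_j)$, so it lies in $L'$.

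Thus $L'$ is a $U_\epsilon$-submodule. It does not contain $v$, so $L'=0$. Therefore $f_j(\mathfrak r_j)=0$ and $\mathcal A$ is reduced, which proves Step 3.

**Step 4.** *Construction of the action of $\mathfrak g_l$.*

Let $1_b$ be the idempotent of $\mathbb C[z^{\pm1}]/\mathfrak a_j$ at a point $b$. The root monomial at node $j$ with spectral parameter $\gamma$ contributes $c_{ij}(n)\gamma^n$ to the eigenvalue of $H_{i,n}$. Comparing with (2), we see that $e_j(1_b)$ multiplies monomials by the product of these root monomials over all $\gamma$ with $\gamma^d=b$.

Since $e_j(1_b)\ne0$, this product lies in $\mathcal Y$. So it equals $y^{\alpha_o}$ for an orbit $o$ over $j$, and different points give different orbits. Put
$$e_o=e_j(1_b),\qquad f_o=f_j(1_b),\qquad h_o=h_j(1_b).$$
If no point corresponds to $o$, let these operators be zero. Then $[e_o,f_{o'}]=\delta_{oo'}h_o$. The operators $e_o$ and $f_o$ send $L_{y^\mu}$ to $L_{y^{\mu\pm\alpha_o}}$.

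We claim that $h_o$ acts on $L_{y^\mu}$ by $\mu_o$. The difference between $h_o$ and this grading operator commutes with $f_{o'}$ for all $o'$ over the same node $j$. So it suffices to treat a vector $0\neq w\in L_{y^\mu}$ killed by all $e_{o'}$ over $j$.

Write $h_ow=n_ow$, with $n_o\in\mathbb Z_{\ge0}$. The formula for $h_j(1)$ gives
$$\sum_{o\text{ over }j}n_o=\sum_{o\text{ over }j}\mu_o.\tag{3}$$
Under the rank-one subalgebra at $j$, the vector $w$ generates a tensor product of simple $\mathfrak{sl}_2$-modules, one for each $o$ over $j$. This module is simple. By (F2) for $\mathfrak{sl}_2$, we have $\mu_o\geq0$, and its monomials at node $j$ occur in
$$\prod_{o\text{ over }j}\ \prod_{Y_{j,p}\mid y_o}\bigl(Y_{j,p}+Y_{j,p+2r_j}^{-1}\bigr)^{\mu_o}.$$
Since $f_o^{n_o}w\ne0$, this forces $\mu_o-2n_o\ge-\mu_o$. So $n_o\le\mu_o$, and (3) gives equality. The claim follows.

Hence $e_o,f_o,h_o$ satisfy the Chevalley relations of $\mathfrak g_l$. The Serre relations follow from $\mathfrak{sl}_2$-theory, because $\operatorname{End}L$ is finite-dimensional. By Step 3, $L$ is generated from $v$ by the $f_o$. Therefore $L\cong V(\lambda)$, with weight spaces $L_{y^\mu}$. This proves the character formula.

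### 3.3. The tensor product statement

Let $r\mid l$ and $l>r>1$. All $l_i$ are divisible by $l/r>1$, so no root is good. By Step 1, the affine Chevalley generators $E_i,F_i$ kill $L=L(y^\lambda)$.

The coproduct sends $E_i$ to $E_i\otimes1+k_i\otimes E_i$ and $F_i$ to $F_i\otimes k_i^{-1}+1\otimes F_i$. So $E_i$ and $F_ik_i$ act on $L(m)\otimes L$ through the first factor only.

These operators act irreducibly on $L(m)$. Indeed, their invariant subspaces of a given dimension form a projective variety, stable under the torus that defines the weight grading. If it is nonempty, it has a fixed point. A fixed point is also stable under the $k_i$, so it is $0$ or $L(m)$ by (F4).

By Burnside's theorem, every submodule of $L(m)\otimes L$ has the form $L(m)\otimes L''$, with $L''$ graded by weights. The coproduct of $E_i^{(s)}$ is $k_i^s\otimes E_i^{(s)}$ plus terms with lower divided powers in the second factor. By induction on $s$, $L''$ is stable under all $E_i^{(s)}$, and likewise under all $F_i^{(s)}$. So $L''$ is $0$ or $L$. ∎

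## 4. Proof of Theorem B

Let $T,N,B_-\subset G$ be the maximal torus, the upper unipotent subgroup and the lower Borel subgroup. Let $x_a(\cdot)$ be the simple root subgroups of $N$. Put $\dot s_a=z_a(0)$, so that $z_a(t)=x_a(t)\dot s_a$. Define
$$m_a(Y)=\varphi_a\begin{pmatrix}Y&0\\1&Y^{-1}\end{pmatrix}=z_a(Y)\,x_a(Y^{-1}),\qquad M_p=\prod_{a\in\Delta_p}m_a(Y_{a,p})\in B_-.$$

The next two statements are the theorem of Francone–Leclerc [FL] and Zeitlin [Z] for generic $q$. We include proofs in our conventions, following the strategy of [Z].

**Lemma 2.** *Let $R$ be a commutative $\mathbb C$-algebra, and let $g_p\in N(R)\bigl(\prod_{a\in\Delta_p}\dot s_a\bigr)N(R)$ for $p\in\mathbb Z$. There are unique $u_p\in N(R)$ and $t_{a,p}\in R$ such that*
$$u_{p+1}g_p=Z_p(t)\,u_p\qquad(p\in\mathbb Z).\tag{4}$$

*Proof.* Each element of the double coset is uniquely of the form $Z_p(t)u$. So $u_{p+1}$ determines $u_p$ and the $t_{a,p}$, by polynomial formulas.

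Put $k=rh^\vee$. By (F6), $Z_{p+k-1}\cdots Z_p\in N\dot w_0$. Hence $u_p$ is the right-hand factor in the unique factorization of $g_{p+k-1}\cdots g_p$ in $N\dot w_0N$. It does not depend on $u_{p+k}$. So the downward recursion forgets its initial value after $k$ steps. This gives both existence and uniqueness. ∎

**Proposition 3.** *Let the $Y_{i,p}$ be independent variables, without periodicity, and take $g_p=M_p$. Then $t_{i,p}$ is the fundamental $q$-character with highest monomial $Y_{i,p}$.*

*Proof.* Fix $i$. For $a$ over $i$ and any $p$, let $p'\ge p$ be minimal with $a\in\Delta_{p'}$. Put
$$\gamma_{a,p}=Y_{a,p'}^{-1}\prod_{p\le s<p'}\ \prod_{b\in\Delta_s,\ b\sim a}Y_{b,s},\qquad w_p=\prod_{a\text{ over }i}x_a(\gamma_{a,p}).$$
For $b\sim a$ we have $x_a(\gamma/Y)\,m_b(Y)=m_b(Y)\,x_a(\gamma)$. Together with (1), this shows that $w_{p+1}M_pw_p^{-1}$ is obtained from $M_p$ by the substitution
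$$m_a(Y_{a,p})\longmapsto z_a\bigl(Y_{a,p}(1+A_{a,p+r_a}^{-1})\bigr)\qquad(a\text{ over }i).$$
The new sequence satisfies the hypothesis of Lemma 2 over $\mathbb C\otimes\mathcal K_i$. By uniqueness, all $t_{j,p}$ lie in this ring. This holds for every $i$.

Let $t^{(P)}$ denote the result of the recursion started at $u_P=1$. Starting at $u_{P+1}=1$ gives
$$t^{(P+1)}_{a,P}=Y_{a,P},\qquad u_P=\prod_{a\in\Delta_P}x_a(Y_{a,P}^{-1}).$$
So for $p<P$, the element $t^{(P+1)}_{a,p}$ is a polynomial in the $Y_{b,P}^{-1}$ with constant term $t^{(P)}_{a,p}$. Increasing $P$ therefore adds no dominant term. The only dominant term of $t_{a,p}$ is thus $Y_{a,p}$, and (F3) completes the proof. ∎

Now impose $Y_{i,p+2l}=Y_{i,p}$. By (F2), the $t_{i,p}$ become the $\epsilon$-characters of the generators of $K$. We have $M_{p+2l}=\sigma^lM_p\sigma^{-l}$. Uniqueness in Lemma 2 gives $u_{p+2l}=\sigma^lu_p\sigma^{-l}$. Multiplying (4) over one period yields
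$$\mathcal M=u_0\,\bigl(\theta M_{2l-1}\cdots M_0\bigr)\,u_0^{-1}.\tag{5}$$

The product $M_{2l-1}\cdots M_0$ lies in $B_-$. Its torus part is
$$\tau=\prod_{0\le p<2l}\ \prod_{a\in\Delta_p}\alpha_a^\vee(Y_{a,p}),$$
and $\mu(\tau)=y^\mu$ for $\theta$-invariant $\mu$. Filtering $V_G(\lambda)$ by the height of weights gives
$$\operatorname{tr}(\mathcal M\mid V_G(\lambda))=\operatorname{tr}(\theta\tau\mid V_G(\lambda))=\sum_{\mu=\theta\mu}\operatorname{tr}(\theta\mid V_G(\lambda)_\mu)\,y^\mu .$$
By (F5) and Theorem A, this equals $\chi_\epsilon(L(y^\lambda))$. Since $\chi_\epsilon$ is injective, Theorem B follows. ∎

## 5. Proof of Theorem C

### 5.1. The presentation

By Theorems A and B, the Frobenius modules span the subring $R=\mathbb Z[T_o]$, isomorphic to the representation ring of $\mathfrak g_l$. Every dominant monomial is uniquely $my^\lambda$ with $m$ acyclic. By triangularity, the $[L(m)]$ with $m$ acyclic form an $R$-basis of $K$.

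Since $l>r$, all $l_i>1$. By Step 1, a Frobenius module restricts to a sum of sign modules of the small algebra. So restriction is the dimension map on $R$. By (F4), the above basis has linearly independent images. This proves the presentation of $K^{\rm fin}$.

By the Peter–Weyl theorem, the traces on the $\theta$-stable modules $V_G(\lambda)$ span the conjugation-invariant functions on $\theta G$. Two elements have the same invariants exactly when their semisimple parts are $G$-conjugate [Mo]. By (F5), $\operatorname{tr}(\theta\mid V_G(\lambda))=\dim V(\lambda)$. Hence, as sets,
$$\mathcal X=\mathcal M^{-1}(\mathcal F),\qquad \mathcal F=\{x\in\theta G:\ x_s\text{ is $G$-conjugate to }\theta\}.$$

Give $\mathcal F$ its reduced structure. The Jordan decomposition is a morphism on $\mathcal F$, since $x_u=\exp(\frac1r\log x^r)$. So $\mathcal F$ is a homogeneous bundle over $G/G^\theta$ whose fibre is the unipotent variety of $G^\theta$. In particular $\mathcal F$ is normal, by Kostant's theorem [K].

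### 5.2. A degeneration

Filter $\mathbb C[t]$ by giving $t_{i,p}$ the height of the $i$-th fundamental weight of $\mathfrak g$. These degrees are positive. By triangularity, the leading form of $T_o$ is the product $\pi_o$ of the $t_{i,p}$ along the cycle of $o$.

The $\pi_o$ involve disjoint sets of variables, so they form a regular sequence. Hence
$$\operatorname{gr}\mathbb C[\mathcal X]=\mathbb C[t]/(\pi_o:o\in\mathcal O).\tag{6}$$
This ring is reduced. So $\mathcal X$ is a reduced complete intersection of dimension $l|I|-|\mathcal O|$. Moreover $\deg f^2=2\deg f$ for nonzero $f\in\mathbb C[\mathcal X]$. Idempotents are therefore constant, and $\mathcal X$ is connected.

For a set $S$ of variables, let $\mathcal X_S\subset\mathcal X$ be the locus where they all vanish. Let $S_o$ be the part of $S$ in the cycle of $o$. The dimension of $\mathcal X_S$ is at most that of the quotient of (6) by $S$. Therefore
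$$\operatorname{codim}_{\mathcal X}\mathcal X_S\ \ge\sum_{o:\ S_o\neq\emptyset}\bigl(|S_o|-1\bigr).\tag{7}$$

### 5.3. Critical points of the monodromy

Consider the map
$$\Psi:G\times\mathbb C^{l|I|}\to\theta G,\qquad \Psi(g,t)=g\,\mathcal M(t)\,g^{-1}.$$

**Lemma 4.** *Suppose that $\Psi$ is not smooth at $(1,t)$. Then there is a nonzero homomorphism $f$ from the group of monomials of $\mathcal Y$ to $(\mathbb C,+)$ such that, for all $(i,p)\in\hat I$,*
$$f(A_{i,p+r_i})=0,\qquad t_{i,p}\,f(Y_{i,p})=0,\qquad f(Y_{i,p+2rh^\vee})=f(Y_{i,p}).$$

*Proof.* Trivialize the tangent bundle of $\theta G$ by left translation. Choose $0\ne X_0\in\operatorname{Lie}G$ orthogonal to the image of $d\Psi$ for the Killing form. Define $X_p$ for all $p\in\mathbb Z$ by $X_{p+1}=\operatorname{Ad}(Z_p)X_p$.

Orthogonality to the $G$-directions gives $\operatorname{Ad}(\mathcal M)X_0=X_0$. Hence $X_{p+2l}=\sigma^lX_p$. Let $\mathsf e_a$ be the simple root vectors, so that $z_a'(t)=\mathsf e_az_a(t)$. Orthogonality to the $t$-directions gives
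$$(X_{p+1},\mathsf e_a)=0\qquad(a\in\Delta_p).\tag{8}$$
By periodicity this holds for all $p$.

Put $k=rh^\vee$. By (F6), the product $Z_{p-1}\cdots Z_{p-k}$, with independent parameters, parametrizes $N\dot w_0$ isomorphically. So its right logarithmic derivatives
$$\operatorname{Ad}(Z_{p-1}\cdots Z_{s+1})\,\mathsf e_a\qquad(p-k\le s<p,\ a\in\Delta_s)$$
span $\operatorname{Lie}N$. By (8), $X_p$ is orthogonal to $\operatorname{Lie}N$. Thus every $X_p$ lies in the upper Borel subalgebra.

We also have $X_{p+k}=\operatorname{Ad}(u\dot w_0)X_p$ with $u\in N$. So $X_p$ lies in the lower Borel subalgebra too, and hence in $\operatorname{Lie}T$. It follows that $X_{p+k}=w_0X_p$ and $X_{p+2k}=X_p$.

Put $f(Y_{a,p})=\alpha_a(X_p)$ for $a\in\Delta_p$. This is well defined because $X_{p+2l}=\sigma^lX_p$. The recursion reads
$$X_{p+1}=X_p-\sum_{a\in\Delta_p}f(Y_{a,p})\,\alpha_a^\vee+\sum_{a\in\Delta_p}t_{a,p}\,f(Y_{a,p})\,\mathsf e_a .$$
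The last sum must vanish. Following $\alpha_a(X_s)$ from $s=p$ to $s=p+2r_a$ and comparing with (1) gives $f(A_{a,p+r_a})=0$.

If $f$ were zero, $X_p$ would be constant and killed by all simple roots. This contradicts $X_0\ne0$. ∎

### 5.4. Normality

Let $f$ be as in Lemma 4. It kills all $y^{\alpha_o}$. Since the Cartan matrix of $\mathfrak g_l$ is invertible, it kills all $y_o$. So its values sum to zero along each cycle.

Let $S$ be the set of variables on which $f$ is nonzero. Every nonempty $S_o$ has at least two elements. By (7), $\mathcal X_S$ has codimension at least $2$, unless $S$ consists of two variables in a single cycle, over a node $j$ say.

In that case the relations $f(A_{j,\cdot})=0$ show that $f$ alternates in sign along this cycle. So $S$ is the whole cycle, and $l_j=2$. Suppose that $j$ has a neighbour $i$.

* If $C_{ji}=-1$, each $Y_{j,p}$ is the only variable at node $j$ in some $A_{i,\cdot}$. This forces $f=0$.
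* If $C_{ji}<-1$, then $j$ is short and $l=2\le r$, which is excluded.

So $\mathfrak g=\mathfrak{sl}_2$ and $l=2$. Then $\mathcal X$ is the smooth irreducible curve $tt'=4$.

In all other cases, $\Psi$ is smooth along $G\times\mathcal X$ outside a subset of codimension at least $2$ in $G\times\mathcal X$. On the smooth locus of $\Psi$, the scheme $\Psi^{-1}(\mathcal F)$ is normal. There it equals $G\times\mathcal X$, since both are reduced and have the same points.

Hence $\mathcal X$ is regular in codimension one. Being a complete intersection, it is normal by Serre's criterion. Being connected, it is irreducible.

Finally, let $\gcd(l,rh^\vee)=1$. Any $f$ as in Lemma 4 has periods $2l$ and $2rh^\vee$ in $p$, hence period $2$. It is then constant on cycles and kills the $y_o$, so $f=0$. Thus $\Psi$ is smooth everywhere, and so is $G\times\mathcal X\to\mathcal F$. This gives the last assertion. ∎

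## 6. Proof of Theorem D

Put $F=\mathbb C(Y_{i,p})$ and $F_0=\mathbb C(t_{i,p})$. Let $W_l$ be the Weyl group of $\mathfrak g_l$.

**The $y_o$ generate $F$ over $F_0$.** In characteristic zero it suffices to show that $Y\mapsto(t,y)$ is generically injective. By (5), $u_0^{-1}\mathcal M^ru_0$ lies in $B_-$ and has torus part
$$\delta=(\theta\tau)^r=\prod_o\prod_{a\in o}\alpha_a^\vee(y_o)^{r/|o|}.$$
For generic $y$, no root is trivial on $\delta$, because this family contains the image of the regular cocharacter $2\rho^\vee$. Since $G$ is simply connected, the centralizer of $\delta$ is then $T$.

Suppose that $Y$ and $Y'$ give the same $t$ and the same generic $y$. Then $(u_0')^{-1}u_0\in N$ conjugates one element of $B_-$ with torus part $\delta$ to another. Both elements are $B_-$-conjugate to $\delta$. So $(u_0')^{-1}u_0\in B_-\cap N=\{1\}$.

The factorization $Z_pu_p=u_{p+1}M_p$ in $NB_-$ is unique. It determines $M_0,M_1,\dots$ in turn, so $Y=Y'$.

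**Simple reflections.** This step is the rank-one computation of [IY]. Fix $o$ over $i$, and write its cycle as $Y_k=Y_{i,p+2r_ik}$, $k\in\mathbb Z/l_i$. The corresponding generators of $\mathcal K_i$ are
$$\zeta_k=Y_k+Q_k/Y_{k+1},$$
where $Q_k$ is a monomial in variables at other nodes.

Let $F'$ be generated by the $\zeta_k$ and all variables outside this cycle. By (F3), $F_0\subset F'$. Hence $F=F'(y_o)$. Put
$$B=\prod_{k=0}^{l_i-1}\begin{pmatrix}\zeta_k&-Q_k\\1&0\end{pmatrix}\in GL_2(F'),$$
with $k$ increasing from left to right. The $k$-th factor sends the column $(Y_{k+1},1)$ to $Y_{k+1}\cdot(Y_k,1)$. So the eigenvalues of $B$ are $y_o$ and $\det B/y_o=y_o\,y^{-\alpha_o}$.

In particular $F/F'$ is algebraic. By counting, the listed generators of $F'$ are algebraically independent.

As polynomials in the $\zeta_k$, the trace of $B$ is non-constant and its determinant is a nonzero constant. If $(\operatorname{tr}B)^2-4\det B$ were a square $D^2$, then both $\operatorname{tr}B\pm D$ would be constant, which is impossible. So $[F:F']=2$.

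The nontrivial automorphism of $F/F'$ fixes $F_0$ and acts on the $y^\mu$ as the simple reflection $s_o$.

**The Galois group.** Since $F=F_0(y)$, these automorphisms generate a group isomorphic to $W_l$. By Theorem A, $\mathbb C(y)^{W_l}\subset F_0$, so $[F:F_0]\le|W_l|$. Hence $F/F_0$ is Galois with group $W_l$.

**The problem of Inoue and Yamazaki.** Let $l=rm$ with $m>1$. After reindexing, $F$ is the field $\mathcal Y_m$ of [IY]. Their generator at node $i$ is a product of commuting nontrivial automorphisms, one for each cycle over $i$. Each fixes the corresponding field $F'$ [IY, §§2.2, 4.1]. So their generator is $\prod_{o\text{ over }i}s_o$, and $W$ acts as the usual folded subgroup of $W_l$.

Since $\rho$ is regular, the stabilizer of $\sum_{w\in W}y^{w\rho}$ in $W_l$ is exactly $W$. The Galois correspondence gives
$$F^W=F_0\Bigl(\sum_{w\in W}y^{w\rho}\Bigr).$$
In types $ADE$ we have $W=W_l$, so $F^W=F_0$. ∎
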